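# Braid moves between reduced expressions of a permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner and Roichman conjectured that any two reduced expressions for a permutation $w$ are connected by at most $|L_2(w)|$ braid moves, where $L_2(w)$ is the set of rank two root subsystems whose positive roots are inversions of $w$. We prove that $\frac54|L_2(w)|$ moves suffice for every permutation. Together with a lower bound of Gaetz and Gao, this determines the diameter of the graph of reduced expressions to within a factor of $5/2$. The conjecture itself, with constant $1$, is not proved, and only type $A$ is considered.

## Introduction

The reduced expressions for an element $w$ of a Coxeter group are the vertices of a graph $G(w)$ whose edges are the short and long braid moves. This graph is connected, by a theorem of Matsumoto [6] and Tits [8]. Reiner and Roichman [7] proposed comparing its diameter with the size of $L_2(w)$, the set of rank two root subsystems all of whose positive roots are inversions of $w$. Their reason was that a reduced expression orders each such subsystem in one of two ways, and a braid move changes exactly one of these orderings.

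This paper is concerned with the symmetric group $S_n$. Autord–Dehornoy [1] showed that the largest diameter occurring in $S_n$ has order $n^4$. Reiner–Roichman proved that $\operatorname{diam} G(w)=|L_2(w)|$ when $w$ is the longest element, and conjectured [7, Conjecture 5.9] that
$$\tfrac12|L_2(w)|\le \operatorname{diam} G(w)\le |L_2(w)|$$
for every $w\in S_n$. Dahlberg–Kim [2] computed the diameter for several families of permutations. Gaetz–Gao [3] then proved the lower bound, and conjectured that the upper bound remains true after subtracting the number of occurrences of $3412$ in $w$. The upper bound is open. The difficulty is that a shortest path in $G(w)$ may have to reverse the same subsystem more than once.

Our main result, Theorem 4.3, is that $\operatorname{diam} G(w)\le\frac54|L_2(w)|$ for every permutation $w$. This falls short of the conjectured constant, but we know of no published bound by any constant multiple of $|L_2(w)|$.

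The theorem is the average of two estimates whose error terms come from different patterns. The first, Proposition 2.2, connects two reduced expressions through one of four standard ones. It combines an idea of Reiner–Roichman with the pattern-by-pattern counting that Gaetz–Gao used for the lower bound. The second, Theorem 4.2, requires a different method. We rewrite both expressions so that they begin with a pass of bubble sort, or else so that they end with one. Either rewriting may be expensive, but the two costs are governed by disjoint sets of entries, so their sum is small.

## 1. Preliminaries

We write a permutation $x\in S_n$ as the list of its *entries* $x(1)\cdots x(n)$. Right multiplication by the generator $s_i$ interchanges the entries in positions $i$ and $i+1$. An *inversion* of $x$ is a pair of entries $(p,a)$ such that $p>a$ and $p$ lies to the left of $a$. It corresponds to the positive root $e_p-e_a$. We call $p$ its *top* and $a$ its *bottom*. Two inversions are *disjoint* if they have no entry in common. The number of occurrences of a pattern $\sigma$ in $w$ is denoted by $N_\sigma(w)$, or by $N_\sigma$ when $w$ is understood.

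Let $i_1\cdots i_\ell$ be a reduced expression for $w$, and put $x_t=s_{i_1}\cdots s_{i_{\ell-t}}$. Then $x_0=w$ and $x_\ell$ is the identity. We obtain $x_{t+1}$ from $x_t$ by interchanging two adjacent entries that form an inversion $\rho_t=(p_t,a_t)$. The sequence $r=\rho_0\rho_1\cdots\rho_{\ell-1}$ lists each inversion of $w$ once and determines the expression. We call it a *root sequence* for $w$, and regard the root sequences as the vertices of $G(w)$. Two entries that do not form an inversion of $w$ have the same relative order in every $x_t$.

Braid moves act on root sequences as follows (see [4, Proposition 3.1.1]). A *short braid move* interchanges two consecutive terms, and is available exactly when they are disjoint. A *long braid move* is a substitution of consecutive terms
$$(b,a)(p,a)(p,b)\longleftrightarrow(p,b)(p,a)(b,a),\qquad p>b>a.$$

The set $L_2(w)$ consists of the pairs of disjoint inversions of $w$, together with the triples of inversions $\{(p,b),(p,a),(b,a)\}$. We put $L(w)=|L_2(w)|$. The term $(p,a)$ of a triple always occurs between the other two, so every element of $L_2(w)$ has at most two possible orderings. A braid move reverses one element of $L_2(w)$ and does not affect the others. We write $h(r,r')$ for the number of elements ordered differently by $r$ and $r'$, and $d(r,r')$ for the distance in $G(w)$.

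Set
$$\Lambda(w)=N_{2431}+N_{3241}+N_{4132}+N_{4213}.$$
Grouping the elements of $L_2(w)$ by the pattern formed by their entries, as in [3], gives
$$\begin{aligned}L(w)={}&N_{321}+N_{2143}+N_{2413}+N_{3142}+\Lambda(w)\\&+2(N_{3412}+N_{3421}+N_{4231}+N_{4312})+3N_{4321}.\end{aligned}\tag{1}$$
The pairs concerned are listed in the proof of Proposition 2.2.

We need a second formula for $L(w)$. For an entry $a$, let $D(a)$ be the set of all $p$ such that $(p,a)$ is an inversion of $w$, and let $u_a=|D(a)|$.

**Lemma 1.1.** *We have*
$$L(w)=\sum_{\{a,c\}}\bigl(u_au_c-|D(a)\cap D(c)|\bigr),$$
*where the sum is over unordered pairs of distinct entries.*

*Proof.* The sum of the products $u_au_c$ counts the pairs of inversions with different bottoms. Subtracting the terms $|D(a)\cap D(c)|$ discards the pairs with a common top. Each remaining pair is either disjoint or of the form $\{(p,b),(b,a)\}$. Pairs of the second kind correspond bijectively to the triples in $L_2(w)$. ∎

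Two symmetries will be used.

- Reading expressions backwards gives an isomorphism $G(w)\to G(w^{-1})$. It reverses each root sequence and replaces $(p,a)$ by $(w^{-1}(a),w^{-1}(p))$.
- Replacing each letter $i$ by $n-i$ gives an isomorphism $G(w)\to G(w_0ww_0)$, where $w_0$ is the longest element. It replaces $(p,a)$ by $(n+1-a,n+1-p)$.

Both preserve $h$. Their composite is an isomorphism $r\mapsto r^*$ from $G(w)$ to $G(w^*)$, where $w^*=w_0w^{-1}w_0$. If we put $v^*=n+1-w^{-1}(v)$ for each entry $v$, then $r^*$ is obtained by reversing $r$ and replacing $(p,a)$ by $(p^*,a^*)$. The permutation reached by $r^*$ at time $\ell-t$ is obtained from $x_t$ by starring its entries and reading them from right to left.

## 2. Four standard root sequences

We single out four ways of sorting $w$.

- In $r_1$, the entries $n,n-1,\dots,1$ in turn move right to their final positions.
- In $r_2$, the entries $1,2,\dots,n$ in turn move left to their final positions.
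- In $r_3$, the entries $w(1),w(2),\dots,w(n)$ in turn move left past all larger entries on their left.
- In $r_4$, the entries $w(n),w(n-1),\dots,w(1)$ in turn move right past all smaller entries on their right.

The first two were used in [3]. The next lemma says that all four are $L_2$-accessible in the sense of Reiner–Roichman [7]. The argument, which moves one entry at a time, goes back to [1] and [7].

**Lemma 2.1.** *For every root sequence $r$ for $w$ and every $j\in\{1,2,3,4\}$, we have $d(r,r_j)=h(r,r_j)$.*

*Proof.* By the two symmetries, we may assume that $j=1$. It suffices to find a path from $r$ to $r_1$ that reverses no element of $L_2(w)$ twice.

Let $Z_t$ be the sequence of inversions that moves $n$ from its position in $x_t$ to the right end. Since $Z_\ell$ is empty, we have $r=\rho_0\cdots\rho_{\ell-1}Z_\ell$. We treat $t=\ell-1,\dots,0$ in turn.

If $p_t=n$, then $\rho_tZ_{t+1}=Z_t$. Otherwise we transform $\rho_tZ_{t+1}$ into $Z_t\rho_t$ by moving $\rho_t$ to the right. When $p_t$ and $a_t$ lie to the left of $n$ in $x_t$, this uses only short moves. When they lie to the right, it uses short moves and one long move.

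Each element of $L_2(w)$ reversed at stage $t$ involves $n$, and has $\rho_t$ as its only inversion not involving $n$. Hence no element is reversed twice. We arrive at $Z_0$ followed by a root sequence for a permutation fixing $n$. Induction on $n$ finishes the proof, since the remaining moves do not involve $n$. ∎

**Proposition 2.2.** *For every $w\in S_n$,*
$$\operatorname{diam} G(w)\le L(w)-N_{3412}+\tfrac12\Lambda(w).$$

*Proof.* By Lemma 2.1, $d(r,r')\le\frac14\sum_j\bigl(h(r,r_j)+h(r',r_j)\bigr)$. It is therefore enough to prove that every root sequence $r$ satisfies
$$\sum_{j=1}^4h(r,r_j)\le 2L(w)-2N_{3412}+\Lambda(w).\tag{2}$$
An element of $L_2(w)$ contributes to the left side the number of $j$ for which $r_j$ and $r$ order it differently.

A triple is ordered one way by $r_1,r_3$ and the other way by $r_2,r_4$, so it contributes $2$.

Now let $(p,a)$ and $(q,b)$ be disjoint. Then $(p,a)$ precedes $(q,b)$

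- in $r_1$ exactly when $p>q$;
- in $r_2$ exactly when $a<b$;
- in $r_3$ exactly when $a$ is to the left of $b$ in $w$;
- in $r_4$ exactly when $p$ is to the right of $q$ in $w$.

The table lists every disjoint pair in every pattern of length four. After each pair we give the indices $j$ for which $r_j$ uses the order displayed.

| Pattern | Disjoint pairs |
|---|---|
| $2143$ | $(2,1)(4,3)$: $\{2,3\}$ |
| $2413$ | $(2,1)(4,3)$: $\{2,3\}$ |
| $3142$ | $(3,1)(4,2)$: $\{2,3\}$ |
| $4231$ | $(4,2)(3,1)$: $\{1,3\}$; $\quad(4,3)(2,1)$: $\{1,3\}$ |
| $4321$ | $(4,3)(2,1)$: $\{1,3\}$; $\quad(4,2)(3,1)$: $\{1,3\}$; $\quad(4,1)(3,2)$: $\{1,2\}$ |
| $2431$ | $(4,3)(2,1)$: $\{1,3,4\}$ |
| $3241$ | $(4,1)(3,2)$: $\{1,2,4\}$ |
| $4132$ | $(4,1)(3,2)$: $\{1,2,3\}$ |
| $4213$ | $(2,1)(4,3)$: $\{2,3,4\}$ |
| $3412$ | $(3,1)(4,2)$: $\{2,3\}$; $\quad(4,1)(3,2)$: $\{1,2,3,4\}$ |
| $3421$ | $(4,1)(3,2)$: $\{1,2,4\}$; $\quad(4,2)(3,1)$: $\{1,3,4\}$ |
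| $4312$ | $(4,1)(3,2)$: $\{1,2,3\}$; $\quad(3,1)(4,2)$: $\{2,3,4\}$ |

Each pair in the first five rows contributes $2$. Each pair in the next four rows contributes at most $3$, which accounts for the term $\Lambda(w)$.

For the last three rows, write $\prec$ for precedence in $r$, and recall that entries not forming an inversion keep their relative order. In $3412$ we necessarily have $(4,1)\prec(3,1)\prec(3,2)$. Its two pairs therefore contribute $2+0$, which accounts for the term $-2N_{3412}$.

If $r$ reversed both displayed pairs of an occurrence of $3421$, we would have
$$(3,2)\prec(4,1)\prec(3,1)\prec(4,2)\prec(3,2).$$
If it reversed both displayed pairs of an occurrence of $4312$, we would have
$$(3,2)\prec(4,1)\prec(4,2)\prec(3,1)\prec(3,2).$$
Both are impossible, so in each of these patterns the two pairs contribute at most $3+1$. This proves (2). ∎

*Remark 2.3.* Proposition 2.2 gives the conjectured bound of Gaetz–Gao whenever $\Lambda(w)=0$. This includes the longest minimal coset representative for any standard parabolic subgroup, because such a permutation avoids $132$ and $213$.

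## 3. Extracting a pass of bubble sort

Throughout this section, $w$ is a permutation of length $\ell>0$, and $r=\rho_0\cdots\rho_{\ell-1}$ is a root sequence for $w$.

A *record* of $w$ is an entry that is larger than every entry to its left in $w$; equivalently, it is the bottom of no inversion. Let $m_1<\dots<m_k$ be the records, let $A$ be the set of all other entries, and put $K=|A|$. The records of $w^*$ are the entries $m_i^*$.

The entries $m_1,\dots,m_k$ occur in increasing order in every $x_t$. For $0\le i\le k$, the *$i$th compartment* of $x_t$ is the list of elements of $A$ having exactly $i$ of these entries to their left. For $a\in A$, let $\alpha(a)$ and $\omega(a)$ be the indices of the compartments containing $a$ in $x_0$ and in $x_\ell$, respectively. The index of the compartment containing $a$ weakly decreases with $t$, and $\omega(a)<\alpha(a)$.

**Definition 3.1.** The *initial block* $B_t^i$ is the shortest initial segment of the $i$th compartment of $x_t$ that contains all members $a$ of that compartment with $\alpha(a)=i$. The *final block* is the shortest final segment that contains all members with $\omega(a)=i$. Either block may be empty. We write $P_t$ for the set of entries in the initial blocks of $x_t$, and $Q_t$ for the set of entries in the final blocks.

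Note that $B_t^0$ is empty, that $P_0=A$, and that $P_\ell=\emptyset$. Under $r\mapsto r^*$, the final blocks of $r$ at time $t$ become the initial blocks of $r^*$ at time $\ell-t$.

**Lemma 3.2.** *The sets $P_t$ and $Q_t$ are disjoint for every $t$.*

*Proof.* Suppose that the two blocks of the $i$th compartment meet, so that $i\ge1$. Let $b$ be the first entry of the final block and $c$ the last entry of the initial block. Then $\omega(b)=i$ and $\alpha(c)=i$, whence $b>m_i>c$.

Since the blocks meet, $b$ lies to the left of $c$ in $x_t$. Thus $(b,c)$ is an inversion of $x_t$, and hence of $w$. But $m_i$ is the largest entry to the left of $c$ in $w$, a contradiction. ∎

Let $w^\flat$ be obtained from $w$ by moving each record $m_i$ to the right past the whole $i$th compartment. This is the result of one pass of bubble sort. Let $\pi(r)$ be the number of unordered pairs of entries that lie in a common initial block at some time, and put
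$$C(r)=\sum_{t=0}^{\ell-1}|P_t\setminus\{a_t\}|-\frac12\binom K2-\frac12\pi(r).$$

**Proposition 3.3.**

(i) *The sets $P_t$ and $P_{t+1}$ can differ only in the entry $a_t$. If $p_t\in P_t$, then $p_t$ and $a_t$ lie in a common initial block at time $t+1$.*

(ii) *Any two root sequences $r,r'$ for $w$ satisfy*
$$d(r,r')\le C(r)+C(r')+\operatorname{diam} G(w^\flat).$$

*Proof.* If $B_t^i$ is the list $c_1\cdots c_q$, let $Z_t^i=(m_i,c_1)\cdots(m_i,c_q)$. We call this a *run*. For fixed $t$, terms of different runs are disjoint. Choose one of the two conventions
$$Z_t=Z_t^1Z_t^2\cdots Z_t^k\qquad\text{or}\qquad Z_t=Z_t^k\cdots Z_t^2Z_t^1,$$
and use it for all $t$. Then $Z_\ell$ is empty, while $Z_0$ takes $w$ to $w^\flat$ and does not depend on $r$.

Starting from $r=\rho_0\cdots\rho_{\ell-1}Z_\ell$, we treat $t=\ell-1,\dots,0$ in turn. At stage $t$, we use braid moves to transform the factor $\rho_tZ_{t+1}$ into $Z_t$ followed by at most two further terms.

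Write $\rho_t=(p,a)$, and let $i$ be the index of the compartment of $a$ in $x_t$. Let $f^-$ and $f^+$ be the total lengths of the runs of $Z_t$ before and after $Z_t^i$. Put
$$b_t=|B_t^i\setminus\{a\}|,\qquad \nu_t=|P_t\setminus\{a\}|=f^-+b_t+f^+.$$
The entry $p$ is immediately to the left of $a$, so either $p=m_i$ or $p$ lies in the $i$th compartment. There are five cases.

**Case 1:** $p=m_i$ and $a\in P_t$.

Here $a$ is the first entry of $B_t^i$. It becomes the last entry of compartment $i-1$, and it does not join the initial block there because $\alpha(a)\ge i$. The only change in the initial blocks is thus the deletion of $a$, and $\rho_tZ_{t+1}^i=Z_t^i$. Moving $\rho_t$ past the earlier runs produces $Z_t$. This takes $f^-$ moves.

**Case 2:** $p=m_i$ and $a\notin P_t$.

Here $B_t^i$ is empty, and no initial block changes. The term $\rho_t$ is disjoint from all terms of $Z_{t+1}=Z_t$. Moving it past them takes $\nu_t$ moves.

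**Case 3:** $p\in A\setminus P_t$.

Then $a\notin P_t$ as well, and no initial block changes. As in Case 2, we use $\nu_t$ moves.

**Case 4:** $p\in P_t$ and $a\in P_t$.

We claim that $B_{t+1}^i$ is $B_t^i$ with $p$ and $a$ interchanged. This is clear unless $a$ is the last entry of $B_t^i$, in which case $\alpha(a)=i$. Since $p$ lies to the left of $a$ in $w$, we then have $\alpha(p)\le i$. Also $\alpha(p)\ge i$, because $p$ is in compartment $i$ at time $t$. Hence $\alpha(p)=i$, and the claim follows.

Move $\rho_t$ to the right until it reaches the factor $(m_i,a)(m_i,p)$, and apply the long move
$$(p,a)(m_i,a)(m_i,p)\longrightarrow(m_i,p)(m_i,a)(p,a).\tag{3}$$
Then move $(p,a)$ past the remaining terms. We obtain $Z_t\rho_t$ after $(|P_t|-2)+1=\nu_t$ moves.

**Case 5:** $p\in P_t$ and $a\notin P_t$.

Here $p$ is the last entry of $B_t^i$, and $B_{t+1}^i$ is obtained by inserting $a$ just before $p$. Move $\rho_t$ to the last two terms of $Z_{t+1}^i$ and apply (3). This takes $f^-+(b_t-1)+1$ moves. Then move both $(p,a)$ and $(m_i,a)$ past the later runs. We obtain $Z_t\,(m_i,a)(p,a)$ after $f^-+b_t+2f^+$ moves in all.

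The descriptions of the blocks in these cases prove (i).

To prove (ii), let $\varepsilon_t=|P_{t+1}|-|P_t|$. This is $-1$ in Case 1, $+1$ in Case 5, and $0$ otherwise. Changing the convention interchanges $f^-$ and $f^+$. In every case, the number of moves at stage $t$, averaged over the two conventions, is therefore
$$\nu_t+\tfrac12\varepsilon_t\nu_t-\tfrac12|\varepsilon_t|b_t.$$

Now
$$\varepsilon_t\nu_t=\binom{|P_{t+1}|}2-\binom{|P_t|}2,$$
so $\sum_t\varepsilon_t\nu_t=-\binom K2$.

Next, take a pair counted by $\pi(r)$, and let $t$ be the last time at which it lies in a common initial block. Then $t<\ell$, Case 1 occurs at stage $t$, and the pair consists of $a_t$ and one of the $b_t$ other entries of its block. Hence $\sum_t|\varepsilon_t|b_t\ge\pi(r)$. It follows that the total number of moves, averaged over the two conventions, is at most $C(r)$.

Apply the procedure to both $r$ and $r'$. For at least one convention, the two transformations together use at most $C(r)+C(r')$ moves. Each of the resulting sequences is the same $Z_0$ followed by a root sequence for $w^\flat$. They are therefore at distance at most $\operatorname{diam} G(w^\flat)$. ∎

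We do not bound $C(r)$ on its own. Instead we bound the sum $C(r)+C(r^*)$, in terms of three statistics of $w$.

Call a pair $\{a,c\}\subseteq A$ of distinct entries *linked* if it does not form an inversion of $w$ and $D(a)\cap D(c)\ne\emptyset$. Let

- $X$ be the number of inversions of $w$ with both entries in $A$;
- $Y$ be the number of linked pairs;
- $\delta$ be the number of linked pairs with $\alpha(a)\ne\alpha(c)$, plus the number with $\omega(a)\ne\omega(c)$.

Thus $0\le\delta\le2Y$. The numbers $\ell$, $K$, $X$ and $Y$ are the same for $w^*$ as for $w$.

**Proposition 3.4.** *Every root sequence $r$ for $w$ satisfies*
$$C(r)+C(r^*)\le (K-1)\ell-\binom K2-\frac X2-Y+\frac\delta2.$$

*Proof.* Proposition 3.3(i), applied to $r^*$, shows that $Q_{t+1}\setminus\{a_t\}=Q_t\setminus\{a_t\}$. Let $z_t$ be the number of elements of $A\setminus\{a_t\}$ lying in neither $P_t$ nor $Q_t$. By Lemma 3.2,
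$$C(r)+C(r^*)=(K-1)\ell-\binom K2-\frac12\Bigl(\pi(r)+\pi(r^*)+2\sum_tz_t\Bigr).$$
We must show that the quantity in parentheses is at least $X+2Y-\delta$.

Let $\rho_t=(p,a)$ be an inversion with $p\in A$. If $p\in P_t$, then $\{p,a\}$ is counted by $\pi(r)$, by Proposition 3.3(i). If $p\in Q_t$, then $p\in Q_{t+1}$, and the same statement for $r^*$ shows that $\{p^*,a^*\}$ is counted by $\pi(r^*)$. In the remaining case, $z_t\ge1$. These inversions therefore contribute at least $X$.

Now let $\{a,c\}$ be linked. If $\alpha(a)=\alpha(c)$, the two entries lie in a common initial block at time $0$, so the pair is counted by $\pi(r)$. If $\omega(a)=\omega(c)$, the starred pair is likewise counted by $\pi(r^*)$. Linked pairs are not inversions, so they contribute at least a further $2Y-\delta$. ∎

## 4. Bounds for the diameter

We retain the notation of Section 3. A pass of bubble sort lowers every nonzero $u_a$ by one; this is classical [5, §5.2.2]. We need its effect on three other quantities.

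**Lemma 4.1.** *If $w$ is not the identity, then*
$$\begin{aligned}
N_{321}(w)-N_{321}(w^\flat)&=X,\\
N_{312}(w)-N_{312}(w^\flat)&=Y,\\
L(w)-L(w^\flat)&=(K-1)\ell-\binom K2-X-Y.
\end{aligned}$$

*Proof.* Passing from $w$ to $w^\flat$ deletes $m_{\alpha(a)}$ from $D(a)$ for each $a\in A$. The sets $D(m_i)$ remain empty, and the relative order of the elements of $A$ is unchanged. Since $N_{321}$ is the sum of $u_b$ over all inversions $(b,a)$, the first formula follows.

Let $a,c\in A$ be distinct, with $\alpha(a)\le\alpha(c)$, and suppose that $D(a)\cap D(c)$ contains an entry $p$. Then $m_{\alpha(a)}\ge p>c$, and $m_{\alpha(a)}$ lies to the left of $c$. Hence $m_{\alpha(a)}\in D(a)\cap D(c)$. If $\alpha(c)>\alpha(a)$, then $m_{\alpha(c)}\notin D(a)$. Thus every nonempty intersection $D(a)\cap D(c)$ loses exactly one element.

The number $N_{312}$ is the sum of $|D(a)\cap D(c)|$ over the pairs $\{a,c\}$ that do not form an inversion. This gives the second formula.

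If $(b,a)$ is an inversion with $b\in A$, then $\emptyset\ne D(b)\subseteq D(a)$. So exactly $X+Y$ pairs have a nonempty intersection, and Lemma 1.1 gives
$$L(w)-L(w^\flat)=\sum_{\{a,c\}\subseteq A}(u_a+u_c-1)-X-Y.$$
The third formula follows because $\sum_{a\in A}u_a=\ell$. ∎

**Theorem 4.2.** *For every $w\in S_n$,*
$$\operatorname{diam} G(w)\le L(w)+\tfrac12N_{321}+N_{312}-Y+\tfrac12\delta,$$
*where $Y=\delta=0$ if $w$ is the identity.*

*Proof.* Put $M(w)=L(w)+\frac12N_{321}(w)+N_{312}(w)$. The map $(p,a)\mapsto(p^*,a^*)$ is a bijection from the inversions of $w$ to those of $w^*$, and it respects tops and bottoms. Hence $M(w^*)=M(w)$.

We use induction on $\ell$, the case $\ell=0$ being trivial. Let $v$ be either $w^\flat$ or $(w^*)^\flat$. Then $v$ has length $\ell-K<\ell$. Since $\delta\le2Y$ for every permutation, the inductive hypothesis gives $\operatorname{diam} G(v)\le M(v)$. By Lemma 4.1, for both choices of $v$,
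$$M(v)=M(w)-(K-1)\ell+\binom K2+\frac X2.$$

Let $r$ and $r'$ be root sequences for $w$. Apply Proposition 3.3(ii) to $r,r'$ and to $r^*,r'^*$, and average the two inequalities. Since $d(r,r')=d(r^*,r'^*)$, we obtain
$$d(r,r')\le\frac{C(r)+C(r^*)}2+\frac{C(r')+C(r'^*)}2+M(v).$$
By Proposition 3.4, the right side is at most $M(w)-Y+\frac12\delta$. ∎

We now combine this with Proposition 2.2.

**Theorem 4.3.** *For every permutation $w$,*
$$\operatorname{diam} G(w)\le |L_2(w)|+\tfrac14\bigl(N_{321}+N_{2413}+N_{3142}+\Lambda(w)+2N_{4312}\bigr)\le\tfrac54|L_2(w)|.$$

*Proof.* We estimate the error term of Theorem 4.2 by pattern counts. Let $\{a,c\}$ be a linked pair with $a<c$, so that $a$ lies to the left of $c$ in $w$. Put $g=|D(a)\cap D(c)|\ge1$.

The pair contributes $g-1\le\binom g2$ to $N_{312}-Y$. Any two elements of $D(a)\cap D(c)$ form with $a$ and $c$ an occurrence of $3412$ or $4312$, in which $a$ and $c$ play the roles of $1$ and $2$. Hence
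$$N_{312}-Y\le N_{3412}+N_{4312}.$$

Next, put $m=m_{\alpha(a)}$. By the proof of Lemma 4.1, $m$ lies in $D(a)\cap D(c)$.

- If $\alpha(a)\ne\alpha(c)$, then the entries $m,\,a,\,m_{\alpha(c)},\,c$ form an occurrence of $3142$.
- If $\omega(a)\ne\omega(c)$, then $a<m_{\omega(c)}<c<m$, so the entries $m_{\omega(c)},\,m,\,a,\,c$ form an occurrence of $2413$.

In each case the occurrence determines $\{a,c\}$. Thus $\delta\le N_{2413}+N_{3142}$, and Theorem 4.2 yields
$$\operatorname{diam} G(w)\le L(w)+\tfrac12\bigl(N_{321}+N_{2413}+N_{3142}\bigr)+N_{3412}+N_{4312}.$$
Averaging this with Proposition 2.2 gives the first inequality of the theorem. The second follows from (1). ∎

Gaetz–Gao proved that $\operatorname{diam} G(w)\ge\frac12|L_2(w)|$ for every permutation $w$ [3, Theorem 1.1]. We therefore have the following.

**Corollary 4.4.** *For every $n$ and every $w\in S_n$,*
$$\tfrac12|L_2(w)|\le\operatorname{diam} G(w)\le\tfrac54|L_2(w)|.\qquad∎$$

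*Remark 4.5.* Since $N_{312}(w^{-1})=N_{231}(w)$, averaging Theorem 4.2 for $w$ and $w^{-1}$ shows that the diameter exceeds $|L_2(w)|$ by at most
$$\tfrac12\bigl(N_{231}+N_{312}+N_{321}\bigr)\le\tfrac12\binom n3.$$
This is negligible when $|L_2(w)|$ has order $n^4$. For permutations with few inversions it can be much larger than $|L_2(w)|$, which is why Theorem 4.3 needs the finer count above. We do not know how to remove the remaining error term in Theorem 4.3.
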